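\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Radial focusing fractional NLS]{A Short Proof of Scattering Below the
Ground State for the Radial Focusing Fractional NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sun, Wang, Yao and Zheng that radial
solutions of the focusing fractional NLS scatter below the ground state. It
covers every intercritical power when $d\geq3$ and $\frac{d}{2d-1}<s<1$. The
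Strichartz and virial estimates give two opposite linear inequalities between
two time integrals of the single function $\|u(t)\|_{L^{p+1}}$, and together
they bound both integrals. No pointwise dispersive estimate, spatial cutoff or
profile decomposition is used.
\end{abstract}

\begin{center}
\begin{minipage}{100mm}
{\small {\bf Key Words:} fractional NLS; ground state; scattering; virial
inequality.}\\
{\small {\bf AMS Classification:} 35Q55, 35P25, 35R11.}
\end{minipage}
\end{center}

\section{Introduction}

We are concerned with the long-time behavior of radial solutions
$u:\R\times\R^d\to\C$ of
\begin{equation}\label{fnls}
\begin{cases}
i\partial_tu-(-\Delta)^su=-|u|^{p-1}u,\\
u(0)=u_0\in H^s(\R^d).
\end{cases}
\end{equation}
The linear part of this equation goes back to Laskin \cite{Laskin}. Throughout
the paper,
\begin{equation}\label{range}
d\geq3,\qquad \frac{d}{2d-1}<s<1,\qquad 1+\frac{4s}{d}<p<1+\frac{4s}{d-2s}.
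\end{equation}
The last condition places the scaling regularity
$s_c=\frac d2-\frac{2s}{p-1}$ strictly between $0$ and $s$. The flow preserves
\[
M[u]=\|u\|_{L^2}^2\qquad\text{and}\qquad
E[u]=\frac12\|u\|_{\dot H^s}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\]

Let $Q$ be the ground state, that is, the positive radial $H^s$ solution of
$(-\Delta)^sQ+Q=Q^p$; see \cite{FLS}. The standing wave $e^{it}Q$ does not
scatter, and it marks the threshold for the dynamics. Boulenger, Himmelsbach and
Lenzmann \cite{BHL} proved blow-up on one side of this threshold. Scattering on
the other side is due to Sun, Wang, Yao and Zheng \cite{SWYZ}. They followed
Dodson and Murphy \cite{DM}, who combine a localized Morawetz estimate with a
criterion of Tao \cite{Tao}. Guo and Zhu \cite{GZ} treated all intercritical
powers for $d\geq2$ by the concentration-compactness method of \cite{KM,HR}.
Later work in the spirit of \cite{DM} includes \cite{ADM} for the classical NLS
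in the plane and \cite{MS} for the inhomogeneous fractional equation. The
arguments in \cite{DM,SWYZ,ADM,MS} all split the Duhamel integral into a recent
and a distant past, and treat the distant past by a dispersive estimate.

We give a more direct proof of the following result.

\begin{theorem}\label{main}
Assume \eqref{range}. Let $u_0\in H^s(\R^d)$ be radial, with $E[u_0]\geq0$ and
\begin{equation}\label{threshold}
\begin{split}
E[u_0]^{s_c}M[u_0]^{s-s_c}&<E[Q]^{s_c}M[Q]^{s-s_c},\\
\|u_0\|_{\dot H^s}^{s_c}\|u_0\|_{L^2}^{s-s_c}
&<\|Q\|_{\dot H^s}^{s_c}\|Q\|_{L^2}^{s-s_c}.
\end{split}
\end{equation}
Then the solution of \eqref{fnls} is global, and there are
$u_\pm\in H^s(\R^d)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^s}u_\pm\|_{H^s}=0.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SWYZ}. There one assumes $s>\frac d{d+1}$ and
the same upper bound on $p$, with $p>\frac{8s}3$ if $d=3$ and $p\geq2$ if
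$d\geq4$. These conditions imply \eqref{range}. The larger range \eqref{range}
already appears in \cite{GZ}, so our contribution is the proof. We do not treat
$d=2$, where our weight does not satisfy \eqref{bilap}.
\end{remark}

\begin{remark}
Here is the argument in outline. Put $r=p+1$ and $h(t)=\|u(t)\|_{L^r}$, and let
$q<r$ be the exponent that makes $(q,r)$ a Strichartz pair. For every compact
interval $I$ and every $\eps>0$ we show that
\begin{equation}\label{two}
\int_Ih^q\,dt\leq C_0\Big(1+\int_Ih^r\,dt\Big),\qquad
\int_Ih^r\,dt\leq C_\eps+\eps\int_Ih^q\,dt,
\end{equation}
with constants independent of $I$. Hence $h\in L^q(\R)$, and scattering follows.
The first inequality is the Strichartz estimate summed over subintervals. The
second comes from the virial identity, whose integrand is coercive as long as
$h(t)$ is not small. When $h(t)$ is small, $h^r\leq\eps h^q$, so coercivity is
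not needed. Thus the error is measured by $\int_Ih^q$ instead of $|I|$.

This replaces the dispersive estimates and the small-mass criterion of
\cite[Sections 2 and 3]{SWYZ}. The commutator estimates of
\cite[Section 4]{SWYZ} are also unnecessary, because we never cut off $u$ or the
potential energy. Compactness enters once, through the radial Sobolev embedding,
and for this reason $C_\eps$ is not explicit.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The resolvent form of the virial identity is
due to \cite{BHL}, and we reprove the part we need. A weight that is quadratic
near the origin and linear at infinity is used for scattering in
\cite{DM,SWYZ}. Ours is the usual smoothing of the Lin--Strauss weight $|x|$
\cite{LS}, which also occurs in the defocusing appendix of \cite{SWYZ}.
Lemma \ref{trap} is the standard energy trapping of \cite{KM,HR}. The idea of
letting a Morawetz quantity and a Strichartz norm control each other on long
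intervals is familiar from Dodson's work \cite{Dodson}. We have not found the
pair of inequalities \eqref{two} in the literature.
\end{remark}

Section 2 lists the standard tools. Section 3 proves the first inequality in
\eqref{two} and shows that the second implies scattering. Section 4 proves the
second. A short appendix treats the defocusing equation.

\section{Notations and Preliminaries}

Write $A=(-\Delta)^s$, $F(z)=|z|^{p-1}z$, $\langle f,g\rangle=\int f\bar g\,dx$
and $\|f\|_\rho=\|f\|_{L^\rho(\R^d)}$. We denote the Bessel potential spaces by
$W^{\sigma,\rho}$ and abbreviate $L^a(I;X)$ to $L^a_IX$. Set
\[
r=p+1,\qquad q=\frac{4s(p+1)}{d(p-1)},\qquad\text{so that}\qquad
\frac{2s}q+\frac dr=\frac d2.
\]
The bounds on $p$ in \eqref{range} say exactly that
\begin{equation}\label{qr}
2<q<r.
\end{equation}
Also $s>\frac12$ and $r<\frac{2d}{d-2s}$. In particular $H^s\subset L^r$, and
\emph{this embedding is compact on radial functions} \cite{Lions}.

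We need the radial Strichartz estimate for the one pair $(q,r)$.

\begin{lemma}[\cite{GW}]
Let $I$ be an interval, $t_0\in I$, and
\[
v(t)=e^{-i(t-t_0)A}f+i\int_{t_0}^te^{-i(t-t')A}G(t')\,dt',
\]
where $f$ and $G$ are radial. Then, with a constant independent of $I$,
\begin{equation}\label{str}
\|v\|_{L^\infty_IH^\sigma}+\|v\|_{L^q_IW^{\sigma,r}}
\lesssim\|f\|_{H^\sigma}+\|G\|_{L^{q'}_IW^{\sigma,r'}},\qquad\sigma\in\{0,s\}.
\end{equation}
\end{lemma}

The case $\sigma=s$ follows from $\sigma=0$ by applying $(1-\Delta)^{s/2}$.
Since $r'=r/p$, we have $\|F(f)\|_{r'}=\|f\|_r^p$, and the fractional chain rule
\cite[Proposition 3.1]{CW} gives
\begin{equation}\label{chain}
\|F(f)\|_{W^{s,r'}}\lesssim\|f\|_r^{p-1}\|f\|_{W^{s,r}}.
\end{equation}

\emph{Local theory.} A radial $u_0\in H^s$ gives rise to a unique maximal radial
solution of the Duhamel form of \eqref{fnls}. It belongs to
$C_tH^s\cap L^q_{t,\mathrm{loc}}W^{s,r}$, depends continuously on $u_0$,
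conserves $M$ and $E$, and is global if its $H^s$ norm stays bounded. This is
standard. Indeed, by \eqref{str} and \eqref{chain}, Kato's contraction argument
\cite{Kato} applies on a ball of radial functions in
$L^\infty_IH^s\cap L^q_IW^{s,r}$ with the $L^q_IL^r$ distance, the small factor
being $|I|^{1-2/q}$. The same difference estimate gives uniqueness among radial
solutions in $C(I;H^s)$. For the conservation laws see
\cite[Proposition 3.3]{Dinh}.

\emph{The ground state.} Put
\[
\mu=\frac{2r}q=\frac{d(p-1)}{2s}>2,\qquad
\kappa=\frac{s-s_c}{s_c}=\frac{r-\mu}{\mu-2},\qquad
y(f)=\frac{\|f\|_{\dot H^s}\|f\|_2^\kappa}{\|Q\|_{\dot H^s}\|Q\|_2^\kappa}.
\]
The function $Q$ is an optimizer of the Gagliardo--Nirenberg inequality
$\|f\|_r^r\leq C\|f\|_{\dot H^s}^\mu\|f\|_2^{r-\mu}$, and it satisfies the
Pohozaev identity $\|Q\|_{\dot H^s}^2=\frac2q\|Q\|_r^r$; see \cite{FLS} and
\cite[Appendix B]{BHL}. The sharp inequality therefore reads
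\begin{equation}\label{GN}
\frac2q\|f\|_r^r\leq y(f)^{\mu-2}\|f\|_{\dot H^s}^2,\qquad f\in H^s.
\end{equation}

\section{Scattering Criterion}

In this section $u$ is a global radial solution with
$\sup_t\|u(t)\|_{H^s}<\infty$. Then
\[
h(t)=\|u(t)\|_r
\]
is bounded and continuous. Constants may depend on $\sup_t\|u(t)\|_{H^s}$, but
not on the time interval.

\begin{lemma}\label{linear}
There is $C_0$ such that, for every compact interval $I$,
\[
\int_Ih^q\,dt\leq C_0\Big(1+\int_Ih^r\,dt\Big).
\]
\end{lemma}

\begin{proof}
Split $I$ into at most $1+\int_Ih^r\,dt$ intervals $J$ with
$\int_Jh^r\,dt\leq1$. By \eqref{qr} we have $pq'>pr'=r$, so
$h^{pq'}\lesssim h^r$. Now \eqref{str} with $\sigma=0$ gives
\[
\Big(\int_Jh^q\,dt\Big)^{1/q}
\lesssim\|u_0\|_2+\Big(\int_Jh^{pq'}\,dt\Big)^{1/q'}\lesssim1.
\]
Raise this to the power $q$ and sum over $J$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that for every $\eps>0$ there is $C_\eps$ such that
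\begin{equation}\label{mor}
\int_Ih^r\,dt\leq C_\eps+\eps\int_Ih^q\,dt
\qquad\text{for all compact intervals }I.
\end{equation}
Then $u$ scatters in $H^s$ in both time directions.
\end{lemma}

\begin{proof}
Take $\eps=1/(2C_0)$. Lemma \ref{linear} and \eqref{mor} give
$\int_Ih^q\,dt\leq2C_0(1+C_\eps)$ for all $I$, so $h\in L^q(\R)$. Since $h$ is
bounded and $p-1=r-2>q-2$, it follows that $h^{p-1}\in L^{q/(q-2)}(\R)$. By
\eqref{chain} and H\"older's inequality,
\[
\|F(u)\|_{L^{q'}_JW^{s,r'}}
\lesssim\|h^{p-1}\|_{L^{q/(q-2)}(J)}\|u\|_{L^q_JW^{s,r}}.
\]
Let $J=[T,T']$. If $T$ is large, the first factor on the right is small,
uniformly in $T'$. The second factor is finite by the local theory. Hence
\eqref{str} with $\sigma=s$ gives $\|u\|_{L^q_JW^{s,r}}\lesssim1$, uniformly in
$T'$, and so $F(u)\in L^{q'}_{[T,\infty)}W^{s,r'}$. By \eqref{str} again,
\[
\|e^{it_2A}u(t_2)-e^{it_1A}u(t_1)\|_{H^s}
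\lesssim\|F(u)\|_{L^{q'}_{[t_1,t_2]}W^{s,r'}}\longrightarrow0
\qquad\text{as }t_1,t_2\to+\infty.
\]
Thus $e^{itA}u(t)$ converges in $H^s$ as $t\to+\infty$. The same argument applies
as $t\to-\infty$.
\end{proof}

\section{Morawetz Estimates}

For $\lambda>0$ write $f_\lambda=(\lambda-\Delta)^{-1}f$, and let
$c_s=\frac{\sin\pi s}\pi$. For $\tau>0$ we have
\begin{equation}\label{bal}
\tau^s=c_s\int_0^\infty\frac{\lambda^{s-1}\tau}{\lambda+\tau}\,d\lambda,\qquad
s\tau^s=c_s\int_0^\infty\frac{\lambda^s\tau}{(\lambda+\tau)^2}\,d\lambda.
\end{equation}
The first formula is Euler's beta integral, and the second follows from it by
applying $\tau\partial_\tau$. With $\langle z\rangle=(1+|z|^2)^{1/2}$, define the
localized kinetic energy
\[
T_R(f)=\frac{c_s}s\int_0^\infty\lambda^s
\int_{\R^d}\langle x/R\rangle^{-3}|\nabla f_\lambda|^2\,dx\,d\lambda,\qquad R>0.
\]
Monotone convergence, Plancherel's theorem and the second formula in \eqref{bal}
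show that
\begin{equation}\label{mono}
0\leq T_R(f)\nearrow\|f\|_{\dot H^s}^2\qquad\text{as }R\nearrow\infty.
\end{equation}
In particular $T_R^{1/2}$ is a continuous seminorm on $H^s$. Hence $T_R$ is
continuous and weakly lower semicontinuous on $H^s$.

\subsection{Virial Inequality}

Fix $R>0$ and set $\varphi(x)=R^2\langle z\rangle$, where $z=x/R$. All
derivatives of $\varphi$ of order at least one are bounded, and
\begin{gather}
\nabla^2\varphi=\frac{\mathrm{Id}}{\langle z\rangle}
-\frac{z\otimes z}{\langle z\rangle^3}\geq\frac{\mathrm{Id}}{\langle z\rangle^3},
\qquad
0<\Delta\varphi=\frac{d-1}{\langle z\rangle}+\frac1{\langle z\rangle^3}\leq d,
\label{hess}\\
R^2\Delta^2\varphi=-\frac{(d-1)(d-3)}{\langle z\rangle^3}
-\frac{6(d-3)}{\langle z\rangle^5}-\frac{15}{\langle z\rangle^7}\leq0.
\label{bilap}
\end{gather}
Consider the skew-symmetric operator
\[
Lf=\nabla\varphi\cdot\nabla f+\tfrac12(\Delta\varphi)f
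=\operatorname{div}(f\nabla\varphi)-\tfrac12(\Delta\varphi)f.
\]
For $1<\rho<\infty$, these two expressions show that $L$ maps $W^{1,\rho}$ to
$L^\rho$ and $L^\rho$ to $W^{-1,\rho}$. Complex interpolation
\cite[Theorem 6.4.5]{BL} and duality then give
\begin{equation}\label{Lbound}
|\langle g,Lf\rangle|\lesssim_{R,\rho}\|g\|_{W^{1/2,\rho'}}\|f\|_{W^{1/2,\rho}}.
\end{equation}

\begin{lemma}\label{static}
If $f\in H^k$ for every $k$, then
\[
\Re\langle Af-F(f),Lf\rangle\geq s\Big(T_R(f)-\frac2q\|f\|_r^r\Big).
\]
\end{lemma}

\begin{proof}
Write $f=\lambda f_\lambda-\Delta f_\lambda$ and note that
$\Re\langle\Delta f_\lambda,L\Delta f_\lambda\rangle=0$ by skew-symmetry. An
integration by parts gives
\begin{align*}
\Re\langle-\Delta f_\lambda,Lf\rangle
&=\lambda\Re\langle-\Delta f_\lambda,Lf_\lambda\rangle\\
&=\lambda\int\Big(\sum_{j,k}\partial_{jk}\varphi\,\partial_jf_\lambda\,
\overline{\partial_kf_\lambda}-\frac14\Delta^2\varphi\,|f_\lambda|^2\Big)dx\\
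&\geq\lambda\int\langle x/R\rangle^{-3}|\nabla f_\lambda|^2\,dx,
\end{align*}
where the last step uses \eqref{hess} and \eqref{bilap}. By \eqref{bal},
$Af=c_s\int_0^\infty\lambda^{s-1}(-\Delta f_\lambda)\,d\lambda$. This integral
converges absolutely in $L^2$, because
$\|\Delta f_\lambda\|_2\leq\min(\|f\|_2,\lambda^{-1}\|\Delta f\|_2)$. Therefore
$\Re\langle Af,Lf\rangle\geq sT_R(f)$. Finally, by \eqref{hess},
\begin{align*}
\Re\langle F(f),Lf\rangle
&=\int\Big(\frac1r\nabla\varphi\cdot\nabla|f|^r+\frac12\Delta\varphi\,|f|^r\Big)dx\\
&=\Big(\frac12-\frac1r\Big)\int\Delta\varphi\,|f|^r\,dx
\leq d\Big(\frac12-\frac1r\Big)\|f\|_r^r=\frac{2s}q\|f\|_r^r.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{virial}
Let $u$ be a global radial solution that is bounded in $H^s$. For every $R>0$
there is $K_R$ such that, for all compact intervals $I$,
\[
\int_I\Big(T_R(u(t))-\frac2qh(t)^r\Big)dt\leq K_R.
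\]
\end{lemma}

\begin{proof}
Since $u$ has only $H^s$ regularity, we work with $u^\nu=e^{\nu\Delta}u$ for
$\nu>0$. We have $F(u)\in C(\R;L^{r'})\subset C(\R;H^{-s})$. Hence
$u^\nu\in C^1(\R;H^k)$ for all $k$, and
\[
i\partial_tu^\nu=Au^\nu-F(u^\nu)-G^\nu,\qquad G^\nu=e^{\nu\Delta}F(u)-F(u^\nu).
\]
Let $V^\nu(t)=\Im\langle Lu^\nu,u^\nu\rangle$. By \eqref{Lbound} with $\rho=2$,
we have $|V^\nu(t)|\leq sK_R$ for some $K_R$ independent of $t$ and $\nu$.
Skew-symmetry gives
\[
\frac{dV^\nu}{dt}=2\Im\langle Lu^\nu,\partial_tu^\nu\rangle
=2\Re\langle Au^\nu-F(u^\nu)-G^\nu,Lu^\nu\rangle.
\]
Integrating over $I$ and using Lemma \ref{static}, we obtain
\begin{equation}\label{approx}
\int_I\Big(T_R(u^\nu)-\frac2q\|u^\nu\|_r^r\Big)dt
\leq K_R+\frac1s\int_I|\langle G^\nu,Lu^\nu\rangle|\,dt.
\end{equation}

Now let $\nu\to0$ with $I$ and $R$ fixed. For each $t$ we have
$u^\nu(t)\to u(t)$ in $H^s$, and $e^{\nu\Delta}$ is a contraction on every
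$W^{\sigma,\rho}$. By dominated convergence, the left side of \eqref{approx}
tends to the integral in the statement, and $G^\nu\to0$ in $L^{q'}_IL^{r'}$.
Moreover $G^\nu$ is bounded in $L^{q'}_IW^{s,r'}$, by \eqref{chain} and because
$u\in L^q_IW^{s,r}\subset L^{q'}_IW^{s,r}$. Since $s>\frac12$, interpolation
gives $G^\nu\to0$ in $L^{q'}_IW^{1/2,r'}$. By \eqref{Lbound} with $\rho=r$,
\[
\int_I|\langle G^\nu,Lu^\nu\rangle|\,dt
\lesssim_R\|G^\nu\|_{L^{q'}_IW^{1/2,r'}}\|u\|_{L^q_IW^{s,r}}\longrightarrow0.
\qedhere
\]
\end{proof}

\subsection{Coercivity}

From now on $u_0$ is as in Theorem \ref{main}, and $u$ is the corresponding
maximal solution. We may assume $u_0\neq0$.

\begin{lemma}\label{trap}
There is $y_0<1$ such that $y(u(t))\leq y_0$ throughout the lifespan of $u$.
Consequently $u$ is global and bounded in $H^s$.
\end{lemma}

\begin{proof}
By \eqref{GN},
$E[f]\geq\big(\frac12-\frac1\mu y(f)^{\mu-2}\big)\|f\|_{\dot H^s}^2$, with
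equality for $f=Q$. The conservation laws and \eqref{threshold} therefore give
\[
g\big(y(u(t))\big)\leq\frac{E[u_0]M[u_0]^\kappa}{E[Q]M[Q]^\kappa}<1,
\qquad\text{where }g(y)=\frac{\mu y^2-2y^\mu}{\mu-2}.
\]
As $g$ is continuous and $g(1)=1$, the continuous function $y(u(t))$ avoids a
neighborhood of $1$. It starts below $1$ by \eqref{threshold}, so it stays below
some $y_0<1$. Conservation of mass now bounds $\|u(t)\|_{H^s}$.
\end{proof}

By \eqref{GN}, we can fix $\delta>0$ such that every $f\in H^s$ with
$y(f)\leq y_0$ satisfies
\begin{equation}\label{gap}
\|f\|_{\dot H^s}^2\geq\Big(\frac2q+2\delta\Big)\|f\|_r^r.
\end{equation}
The next lemma transfers this gap to $T_R$, at the times when $h$ is not small.

\begin{lemma}\label{coercive}
For every $\eta>0$ there is $R>0$ such that
\[
T_R(u(t))\geq\Big(\frac2q+\delta\Big)h(t)^r\qquad\text{whenever }h(t)\geq\eta.
\]
\end{lemma}

\begin{proof}
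Otherwise there are $\eta>0$ and functions $f_n=u(t_n)$ with
$\|f_n\|_r\geq\eta$ and $T_n(f_n)<(\frac2q+\delta)\|f_n\|_r^r$. They are radial
and bounded in $H^s$. Along a subsequence, $f_n\to f$ weakly in $H^s$ and
strongly in $L^r$. Thus $f\neq0$, and $y(f)\leq y_0$ by weak lower semicontinuity
of the norms. For each fixed $R$, lower semicontinuity and \eqref{mono} give
\[
T_R(f)\leq\liminf_{n\to\infty}T_R(f_n)\leq\liminf_{n\to\infty}T_n(f_n)
\leq\Big(\frac2q+\delta\Big)\|f\|_r^r.
\]
Letting $R\to\infty$ yields $\|f\|_{\dot H^s}^2\leq(\frac2q+\delta)\|f\|_r^r$,
which contradicts \eqref{gap}.
\end{proof}

\subsection{Morawetz Estimate}

\begin{proposition}\label{morawetz}
The solution $u$ satisfies \eqref{mor} for every $\eps>0$.
\end{proposition}

\begin{proof}
Given $\eta>0$, take $R$ from Lemma \ref{coercive}. We claim that at every time
\[
T_R(u)-\frac2qh^r\geq\delta h^r-(1+\delta)\eta^{r-q}h^q.
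\]
If $h\geq\eta$, this follows from Lemma \ref{coercive}. If $h<\eta$, it follows
from $T_R\geq0$, $\frac2q<1$ and $h^r\leq\eta^{r-q}h^q$. Integrating and applying
Lemma \ref{virial}, we find
\[
\delta\int_Ih^r\,dt\leq K_R+(1+\delta)\eta^{r-q}\int_Ih^q\,dt.
\]
Since $r>q$ and $\delta$ does not depend on $\eta$, we may choose $\eta$ so that
$(1+\delta)\eta^{r-q}=\delta\eps$.
\end{proof}

Lemma \ref{trap} gives global existence, and Proposition \ref{morawetz} together
with Lemma \ref{criterion} gives scattering. This proves Theorem \ref{main}.\qed

\section{Appendix: The Defocusing Case}

The same argument proves the defocusing statement in the appendix of
\cite{SWYZ}.

\begin{proposition}
Assume \eqref{range}. Every radial $H^s$ solution of
$i\partial_tu-Au=|u|^{p-1}u$ is global and scatters in $H^s$.
\end{proposition}

\begin{proof}
The local theory and Section 3 do not depend on the sign of the nonlinearity.
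Conservation of mass and of the positive energy keeps $u$ in a closed ball $B$ of
$H^s$, so $u$ is global. Since $\Delta\varphi>0$, the nonlinear term in
Lemma \ref{static} now has the favorable sign, and the proof of
Lemma \ref{virial} gives $\int_IT_R(u)\,dt\leq K_R$. By \eqref{GN}, there is
$\delta>0$ with $\|f\|_{\dot H^s}^2\geq2\delta\|f\|_r^r$ on the weakly closed set
$B$. The proofs of Lemma \ref{coercive} and Proposition \ref{morawetz} now apply
with the coefficient $\frac2q$ replaced by $0$, and Lemma \ref{criterion} gives
scattering.
\end{proof}

\end{document}
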